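# Geometric classical r-matrices: a closed quantization formula, its converse, and an obstruction on the diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every vector field on $X\times X$ satisfying the classical Yang–Baxter equation is quantized by an explicit product of three flows. Here $X$ is any smooth manifold, complex manifold, or scheme in characteristic zero. On a compact manifold the formula gives actual Yang–Baxter diffeomorphisms for all values of the parameter. It also gives a bijection between formal classical and quantum solutions. For rational vector fields, quantization exists whenever there is no pole along the diagonal, and it always exists on curves. We exhibit a unitary rational solution on the affine plane that has no rational quantization.

## 1. Introduction

A *geometric classical r-matrix* on a space $X$ is a vector field $r$ on $X^2$ such that
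$$\mathrm{CYB}(r):=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0 .$$
It is *unitary* if $r_{21}=-r$. A *quantization* of $r$ is a formal diffeomorphism $R=1+hr+O(h^2)$ of $X^2$ satisfying the quantum Yang–Baxter equation (QYBE)
$$R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.$$
It is *unitary* if $R_{21}R=1$.

### Known results

Etingof and Soloviev [ES] proved that every unitary geometric classical r-matrix on a smooth affine complex variety has a unitary quantization. Etingof and Graña [EG, Theorem 1.1] proved that, on the same varieties, a quantization exists without the unitarity hypothesis. To my knowledge this is the best previous general result. In a different direction, Weinstein and Xu [WX] constructed global Yang–Baxter maps from quasitriangular Poisson groups.

The proofs in [ES] and [EG] write $r$ as a finite sum of tensors, using $\mathcal O(X^2)=\mathcal O(X)\otimes\mathcal O(X)$. They extract finite-dimensional Lie algebras with a bijective cocycle and exponentiate these to formal groups. For smooth, holomorphic or rational $r$, the first step fails in general. The rational case is of interest because many of the principal Yang–Baxter maps are birational [ABS, V].

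### New results

Every vector field on $X^2$ splits uniquely as
$$r=a_{12}-c_{21},$$
where $a$ and $c$ are vector fields on $X^2$ tangent to the first factor. Thus $a_{ij}$ and $c_{ij}$ move the point $x_i$ and depend on $x_j$ as a parameter. Unitarity means $a=c$.

Restricting $a$ to the diagonal gives a vector field on $X$,
$$\delta(x)=a(x,x). \tag{1}$$
Write $\delta_i$ for $\delta$ acting on the $i$-th factor, and $e^{tV}$ for the flow of $V$. Products of flows are compositions of maps. Put
$$R(s,t)=e^{-t\delta_2}\;e^{\,t(a_{12}+\delta_2)-s(c_{21}+\delta_1)}\;e^{s\delta_1}. \tag{2}$$
In particular,
$$\boxed{\;\mathcal Q(r):=R(h,h)=e^{-h\delta_2}\;e^{\,h(r-\delta_1+\delta_2)}\;e^{h\delta_1}.\;} \tag{3}$$

In Theorems 1 and 3, $X$ is a $C^\infty$ manifold, a complex manifold, or an arbitrary scheme over a commutative $\mathbb Q$-algebra.

**Theorem 1 (closed formula).** *If $\mathrm{CYB}(r)=0$, then for independent formal parameters $t_1,t_2,t_3$,*
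$$R_{12}(t_1,t_2)R_{13}(t_1,t_3)R_{23}(t_2,t_3)=R_{23}(t_2,t_3)R_{13}(t_1,t_3)R_{12}(t_1,t_2). \tag{4}$$
*In particular, $\mathcal Q(r)$ is a quantization of $r$. If $r$ is unitary, then $R_{21}(t,s)R(s,t)=1$.*

**Theorem 2 (non-formal quantization).** *Let $r$ be a geometric classical r-matrix on a smooth (respectively complex) manifold $X$. Suppose that $a_{12}+\delta_2$ and $c_{21}+\delta_1$ are complete, as they are when $X$ is compact. Then (2) is a diffeomorphism (respectively biholomorphism) for all real (respectively complex) $s,t$, and the identities of Theorem 1 hold for all values of the parameters. Each $R(s,t)\colon(x,y)\mapsto(x',y')$ is nondegenerate: $x\mapsto x'$ is bijective for fixed $y$, and $y\mapsto y'$ is bijective for fixed $x$.*

*Without completeness, the identities hold on each compact set for small parameters. If $r$ is analytic, the series (3) converges locally.*

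**Theorem 3 (all quantizations).** *Formulas (1) and (3) define a bijection $\mathcal Q$ from $\mathrm{Vect}(X^2)[[h]]$ onto the set of formal diffeomorphisms of $X^2$. It commutes with conjugation by formal diffeomorphisms of $X$. Moreover:*

1. *$\mathcal Q(r)$ satisfies the QYBE if and only if $\mathrm{CYB}(r)=0$.*
2. *$\mathcal Q(r)$ is unitary if and only if $r$ is unitary.*

*Hence the quantizations of a classical r-matrix $r_0$ correspond bijectively to its classical deformations $r_0+hr_1+\cdots$.*

Now let $X$ be a smooth irreducible complex variety. A *rational* classical r-matrix is a derivation $r$ of $\mathbb C(X^2)$ with $\mathrm{CYB}(r)=0$. A *rational quantization* is a $\mathbb C[[h]]$-algebra automorphism $1+hr+O(h^2)$ of $\mathbb C(X^2)[[h]]$ satisfying the QYBE. Its coefficients may have arbitrary poles.

**Theorem 4 (poles).**

1. *If $a$ or $c$ is regular at the generic point of the diagonal, then $r$ has a rational quantization, which is unitary if $r$ is.*
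2. *If $\dim X=1$, this hypothesis always holds. So every rational classical r-matrix on a curve has a rational quantization.*
3. *On $X=\mathbb A^2$, with coordinates $(p,u)$, the vector field*
$$r=\frac{u_2\,\partial_{p_1}+u_1\,\partial_{p_2}}{p_1-p_2}-\frac{2u_1u_2}{(p_1-p_2)^2}\,(\partial_{u_1}-\partial_{u_2}) \tag{5}$$
*is a unitary rational classical r-matrix with no rational quantization, unitary or not.*

Thus the quantization theorem is false for general rational r-matrices, and two is the least dimension in which it fails.

For smooth affine complex varieties, the bare existence statement in Theorem 1 is the theorem of [EG]. The formula, its general validity, and Theorems 2–4 are, to my knowledge, new. Two ingredients are borrowed. Lemma 5 below is Rump's description of Yang–Baxter maps by q-cycle sets [R], with parameters added. The coefficients of (5) are those of the Gibbons–Tsarev system [GT], whose compatibility is interpreted through commutation relations of vector fields in [O]. We prove what we need about both.

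## 2. Conventions and a reformulation of the QYBE

A formal diffeomorphism is an $h$-linear automorphism of the sheaf of algebras $\mathcal O[[h]]$ that is the identity modulo $h$. It is the exponential of a unique element of $h\,\mathrm{Vect}[[h]]$. We also allow several formal parameters.

We write formal diffeomorphisms as maps of points, described by their components. On manifolds, substitution means Taylor expansion. On schemes, these maps are compatible systems of morphisms over truncations of the parameter ring. In the rational setting we substitute only series whose leading terms are distinct independent variables, so Taylor expansion again makes sense. Passing from maps to pullback operators reverses products, which does not change the QYBE.

We use two standard facts, which for formal flows follow directly from the exponential series:

- Commuting vector fields have commuting flows.
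- If a map $f$ *relates* $V$ to $W$, meaning $Vf^*=f^*W$, then $fe^{tV}=e^{tW}f$. Brackets of related vector fields are related.

Consider invertible maps of the form
$$F(x,y)=(P_yx,\;y),\qquad G(x,y)=(x,\;Q_xy),$$
and put $R=FG^{-1}$. Equivalently,
$$R(x,Q_xy)=(P_yx,\;y). \tag{6}$$
Every formal diffeomorphism $R$ of $X^2$ has a unique such factorization, since $G^{-1}(x,y)$ must be $(x,\mathrm{pr}_2R(x,y))$.

We also allow families $P^t,Q^s$, with $R(s,t)=F(t)G(s)^{-1}$. In that case each variable carries its own parameter. The operators $P_y,Q_y$ use the parameter of $y$, and the points $P_yx$, $Q_yx$ inherit the parameter of $x$.

**Lemma 5.** *The map $R$ satisfies the QYBE (or (4), for families) if and only if*
$$P_{Q_xy}P_x=P_{P_yx}P_y, \tag{PP}$$
$$P_{Q_xy}Q_x=Q_{P_yx}P_y, \tag{QP}$$
$$Q_{Q_xy}Q_x=Q_{P_yx}Q_y. \tag{QQ}$$

*Proof.* The map $(x,y,z)\mapsto T=(x,\,Q_xy,\,Q_{Q_xy}Q_xz)$ is invertible, so it suffices to test the equation on $T$. Define $\tilde y,\tilde z$ by
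$$Q_{P_zx}\tilde y=P_{Q_xz}Q_xy,\qquad Q_{P_yx}Q_y\tilde z=Q_{Q_xy}Q_xz.$$
By (6), applying $R_{23},R_{13},R_{12}$ in turn gives
$$T\mapsto(x,\,P_{Q_xz}Q_xy,\,Q_xz)\mapsto(P_zx,\,Q_{P_zx}\tilde y,\,z)\mapsto(P_{\tilde y}P_zx,\,\tilde y,\,z).$$
Applying $R_{12},R_{13},R_{23}$ in turn gives
$$T\mapsto(P_yx,\,y,\,Q_{P_yx}Q_y\tilde z)\mapsto(P_{Q_y\tilde z}P_yx,\,y,\,Q_y\tilde z)\mapsto(P_{Q_y\tilde z}P_yx,\,P_{\tilde z}y,\,\tilde z).$$
The results agree exactly when $\tilde z=z$, $\tilde y=P_zy$, and $P_{P_zy}P_zx=P_{Q_yz}P_yx$. These conditions are (QQ), (QP) and (PP), respectively. ∎

## 3. Proofs of Theorems 1 and 2

Label the factors of $X^3$ by $0,1,2$. Call $(\mu,\nu)$ *admissible* if it is one of $(a,a)$, $(c,a)$, $(c,c)$.

**Lemma 6.** *We have $\mathrm{CYB}(r)=0$ if and only if, for all admissible $(\mu,\nu)$ and all local functions $f$ of $x_0$,*
$$(\mu_{01}+c_{21})\,\nu_{02}f=(\nu_{02}+a_{12})\,\mu_{01}f. \tag{7}$$

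*Proof.* A vector field on a product vanishes if it kills the functions of each factor. Use the labels $1,2,3$ for the moment, and let $f_i$ depend only on $x_i$. Expanding the brackets gives
$$\begin{aligned}
\mathrm{CYB}(r)f_1&=(a_{12}+c_{32})a_{13}f_1-(a_{13}+a_{23})a_{12}f_1,\\
-\mathrm{CYB}(r)f_2&=(c_{21}+c_{31})a_{23}f_2-(a_{23}+a_{13})c_{21}f_2,\\
\mathrm{CYB}(r)f_3&=(c_{31}+c_{21})c_{32}f_3-(c_{32}+a_{12})c_{31}f_3.
\end{aligned}$$
After relabelling, these are the three cases of (7). ∎

The same splitting into three equations appears in [EG, §2].

For any vector field $\delta$ on $X$, put
$$A=a_{12}+\delta_2,\qquad C=c_{21}+\delta_1.$$
Call $\delta$ a *drift* for $r$ if $[C,A]=0$. For admissible $(\mu,\nu)$, define vector fields on $X^3$ by
$$U_\mu=\mu_{01}+c_{21}+\delta_1,\qquad V_\nu=\nu_{02}+a_{12}+\delta_2 .$$
Since $\nu_{02}f(x_0)$ does not depend on $x_1$, and $\mu_{01}f(x_0)$ does not depend on $x_2$, equation (7) says precisely that
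$$[U_\mu,V_\nu]\,f(x_0)=0. \tag{8}$$

**Lemma 7.** *If $\mathrm{CYB}(r)=0$, then both $a(x,x)$ and $c(x,x)$ are drifts. In the rational setting, this holds for whichever of $a,c$ is regular at the generic point of the diagonal.*

*Proof.* Define $\iota_i\colon X^2\to X^3$ by $\iota_i(x_1,x_2)=(x_i,x_1,x_2)$ for $i=1,2$.

Take $\delta(x)=a(x,x)$. On the locus $x_0=x_1$, the $0$-th and first components of $U_a$ agree, and so do those of $V_a$. Hence $\iota_1$ relates $C$ to $U_a$ and $A$ to $V_a$. By (8), $[C,A]$ kills the functions of $x_1$. Similarly, $\iota_2$ relates $C$ to $U_c$ and $A$ to $V_a$, so $[C,A]$ kills the functions of $x_2$. Thus $[C,A]=0$.

For $\delta(x)=c(x,x)$, use $(U_c,V_a)$ with $\iota_1$, and $(U_c,V_c)$ with $\iota_2$.

In the rational setting, the vector fields used with $\iota_i$ are regular at the generic point of its image, so the same argument applies. ∎

**Proposition 8.** *Suppose $\mathrm{CYB}(r)=0$ and $\delta$ is any drift for $r$. Then (2) satisfies all the conclusions of Theorem 1. This also holds in the rational setting.*

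*Proof.* The second projection relates $A$ to $\delta$, and the first relates $C$ to $\delta$. We may therefore define $P^t,Q^s$ by
$$e^{tA}(x,y)=(P^t_yx,\;e^{t\delta}y),\qquad e^{sC}(x,y)=(e^{s\delta}x,\;Q^s_xy).$$
The corresponding maps of Section 2 are $F(t)=e^{-t\delta_2}e^{tA}$ and $G(s)=e^{-s\delta_1}e^{sC}$. Because $A$ and $C$ commute,
$$F(t)G(s)^{-1}=e^{-t\delta_2}e^{tA-sC}e^{s\delta_1}=R(s,t).$$

Fix an admissible $(\mu,\nu)$. The projection to $(x_1,x_2)$ relates $U_\mu$ to $C$ and $V_\nu$ to $A$. So $[U_\mu,V_\nu]$ kills the functions of $x_1$ and $x_2$. Together with (8), this gives $[U_\mu,V_\nu]=0$.

Write $M=P$ if $\mu=a$, and $M=Q$ if $\mu=c$. Define $N$ from $\nu$ in the same way. The projection to $(x_0,x_1)$ relates $U_a$ to $A$, and the projection to $(x_1,x_0)$ relates $U_c$ to $C$. The same holds for $V_\nu$ with $x_2$ in place of $x_1$. Therefore
$$e^{sU_\mu}(z,x,y)=(M^s_xz,\;e^{s\delta}x,\;Q^s_xy),\qquad e^{tV_\nu}(z,x,y)=(N^t_yz,\;P^t_yx,\;e^{t\delta}y). \tag{9}$$
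These two flows commute. Comparing $0$-th components gives
$$N^t_{Q^s_xy}\,M^s_x=M^s_{P^t_yx}\,N^t_y .$$
The three admissible pairs give (PP), (QP) and (QQ). Lemma 5 now yields (4).

Formula (3) shows that $R(h,h)=1+hr+O(h^2)$. If $a=c$, then $G(s)=F_{21}(s)$. So $R(s,t)=F(t)F_{21}(s)^{-1}$, whose inverse is $R_{21}(t,s)$. ∎

Lemma 7 and Proposition 8 prove **Theorem 1** and **Theorem 4(1)**.

*Proof of Theorem 2.* If $A$ and $C$ are complete, then so is $\delta$, being a projection of $A$. The curves (9) are integral curves of $U_\mu$ and $V_\nu$ defined for all times, so these fields are complete too. Complete commuting vector fields have commuting flows. The proof of Proposition 8 therefore applies to actual flows.

The first component of $e^{tA}e^{sC}=e^{sC}e^{tA}$ reads $P^t_{Q^s_xy}e^{s\delta}x=e^{s\delta}P^t_yx$. Combined with (6), this gives
$$R(s,t)(x,y)=\bigl(e^{-s\delta}P^t_ye^{s\delta}x,\;(Q^s_x)^{-1}y\bigr),$$
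which proves nondegeneracy.

Without completeness, the same proof applies to local flows, since each identity involves only finitely many of them. Flows of analytic vector fields are jointly analytic in time and initial point, which gives convergence. ∎

**Examples.**

(a) Let $X$ be a finite-dimensional algebra, $\kappa\in X$, and $r(x,y)=(x\kappa y,-y\kappa x)$. Then $\delta(x)=x\kappa x$ and $P^t_yx=Q^t_yx=x(1-t\kappa y)^{-1}$. Here $R(-h,-h)^{-1}$ is the quantization in [ES, Example 4].

(b) On the torus with coordinates $(\theta,\zeta)$, take $a=c=\partial_{\theta_1}+k(\theta_1-\theta_2)\partial_{\zeta_1}$, for any smooth periodic $k$. Both sides of (7) vanish on the coordinate functions, so this is a classical r-matrix. Unless $k$ is a trigonometric polynomial, it is not a finite sum of tensors.

(c) A drift can exist despite a pole on the diagonal. On $\mathbb A^2$ with coordinates $(\lambda,x)$, take $a=c=\frac{x_1-x_2}{\lambda_1-\lambda_2}\partial_{x_1}$. Then (7) is the symmetry of the second divided difference, and $-\partial_\lambda$ is a drift. Proposition 8 gives the map that fixes $\lambda_1,\lambda_2$ and sends $(x_1,x_2)$ to $(x_1+hD,\,x_2-hD)$, where $D=\frac{x_1-x_2}{\lambda_1-\lambda_2-h}$.

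## 4. Proof of Theorem 3

Let $r=\sum_n h^nr^{(n)}$. The field $\delta$ depends linearly on $r$. By the Campbell–Hausdorff formula, the coefficient of $h^{n+1}$ in $\log\mathcal Q(r)$ is $r^{(n)}$ plus an expression in $r^{(0)},\dots,r^{(n-1)}$. Hence $\mathcal Q$ is bijective.

For a formal diffeomorphism $\gamma$ of $X$, the map $\gamma\times\gamma$ preserves the diagonal and the splitting of vector fields on $X^2$. This gives the equivariance.

From (3),
$$(\mathcal Q(r)_{21})^{-1}=e^{-h\delta_2}e^{h(-r_{21}-\delta_1+\delta_2)}e^{h\delta_1}.$$
This equals $\mathcal Q(r)$ if and only if $r=-r_{21}$, which proves part 2.

For part 1, let $t$ be a new formal variable and let $S$ be the pullback operator of $R(t,t)$, formed from the $h$-dependent field $r$. Since $S=1+tr+O(t^2)$,
$$S_{12}S_{13}S_{23}-S_{23}S_{13}S_{12}=t^2\,\mathrm{CYB}(r)+\sum_{j\ge3}t^jD_j, \tag{10}$$
where the operators $D_j$ are power series in $h$.

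The proof of Theorem 1 is valid with coefficients modulo $h^N$. Consequently, if $h^N$ divides $\mathrm{CYB}(r)$, then it divides every $D_j$.

Now put $t=h$. If $\mathrm{CYB}(r)=0$, then (10) vanishes. Otherwise $\mathrm{CYB}(r)=h^NW+O(h^{N+1})$ for some $N\ge0$ and $W\ne0$. Then (10) equals $h^{N+2}W+O(h^{N+3})$, which is nonzero. ∎

## 5. Curves: proof of Theorem 4(2)

Use a nonconstant rational function on $X$ as a local coordinate, and identify $a,c$ with their coefficient functions. Let $\partial_1,\partial_2$ denote derivatives in the first and second arguments. For $(\mu,\nu)=(a,a)$, equation (7) reads
$$a(z,x)\,\partial_1a(z,y)+c(y,x)\,\partial_2a(z,y)=a(z,y)\,\partial_1a(z,x)+a(x,y)\,\partial_2a(z,x). \tag{11}$$

Suppose that $a(z,y)=\rho(y)(z-y)^{-k}+\cdots$ has a pole of order $k\ge1$ along the diagonal. The coefficient of $(z-y)^{-k-1}$ in (11) gives $k\rho(y)\bigl(c(y,x)-a(y,x)\bigr)=0$. So $c=a$.

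Put $g=\partial_2a\neq0$. By (11), the function
$$a(y,x)\frac{g(z,y)}{g(z,x)}-a(x,y) \tag{12}$$
is regular along $x=y$. So is its $z$-derivative, which equals
$$a(y,x)\left[(y-x)\,\partial_z\frac{\partial_2g(z,x)}{g(z,x)}+O\bigl((y-x)^2\bigr)\right].$$
The function $\partial_2g/g$ has a pole along the diagonal, so its $z$-derivative is nonzero. Hence $k=1$. But then (12) has the nonzero polar part $2\rho(x)/(y-x)$, a contradiction. ∎

## 6. The counterexample: proof of Theorem 4(3)

We first check that (5) is a classical r-matrix. We then show that any quantization, after conjugation, preserves the line $u=0$. Finally we show that the resulting family of formal diffeomorphisms of that line cannot exist.

### 6.1. The classical equation

The assignment $\xi(p)\partial_p\mapsto\xi\partial_p+2\xi'u\partial_u$ is a homomorphism of Lie algebras. In (5) we have $c=a$, and $a_{0i}$ is the image of $\xi_i=u_i/(p_0-p_i)$. So (7) reduces to
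$$\xi_1\xi_2'-\xi_2\xi_1'+a_{21}\xi_2-a_{12}\xi_1=0.$$
Put $Z_i=p_0-p_i$ and $d=Z_1-Z_2$. The left side, divided by $u_1u_2$, is
$$-\frac{d}{Z_1^2Z_2^2}+\frac1{dZ_2^2}-\frac2{d^2Z_2}+\frac1{dZ_1^2}+\frac2{d^2Z_1}=\frac{(Z_1-Z_2)^2-d^2}{dZ_1^2Z_2^2}=0.$$

From now on we write three points of $\mathbb A^2$ as
$$x=(z,\varepsilon),\qquad y=(q,v),\qquad w=(p,u).$$
We identify vector fields with their pairs of components. A semicolon separates the moving point from the parameter, so that
$$a(w;y)=\frac{v}{p-q}\,\partial_p-\frac{2v}{(p-q)^2}\,u\partial_u .$$

Suppose that $R$ is a rational quantization of (5). Factor it as in (6), with
$$P_yx=x+\sum_{j\ge1}h^jP^{(j)}(x;y),\qquad Q_xw=w+\sum_{j\ge1}h^jQ^{(j)}(w;x).$$
Then $P^{(1)}=Q^{(1)}=a$. By Lemma 5, (PP) and (QQ) hold.

### 6.2. An invariant line

"Regular along a divisor" means regular at its generic point. Call a rational function of $x,y,w$ *tame* if it is regular along $\varepsilon=0$ and its restriction there is independent of $z$. Tame functions form a $\mathbb C(y,w)$-algebra that is stable under differentiation in $y$ and $w$.

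Say that $R$ is *good in degree $j$* if both of the following hold:

- the components of $Q^{(j)}(w;x)$ are tame;
- the components of $P^{(j)}(x;y)$ are regular along $\varepsilon=0$, and the $\varepsilon$-component vanishes there.

Every quantization is good in degree 1.

**Proposition 9.** *After conjugating by $\gamma\times\gamma$, for a rational formal diffeomorphism $\gamma$ of $\mathbb A^2$, we may assume that $R$ is good in all degrees.*

*Proof.* Suppose $R$ is good in degrees less than $n$, where $n\ge2$. We make it good in degree $n$ by finitely many conjugations with $\gamma=e^{h^{n-1}\zeta}$, where $\zeta$ is a rational vector field. These leave lower degrees unchanged, and their product over all $n$ converges $h$-adically.

Put $\alpha=P^{(n)}$ and $\beta=Q^{(n)}$, and expand in Laurent series in $\varepsilon$:
$$\alpha(x;y)=\sum_m\varepsilon^{m-1}\bigl(f_m(z;y)\,\partial_z+g_m(z;y)\,\varepsilon\partial_\varepsilon\bigr),$$
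$$\beta(w;x)=\sum_m\varepsilon^{m}\bigl(B_m(z;w)\,\partial_p+E_m(z;w)\,u\partial_u\bigr).$$
Only finitely many $m\le0$ occur. We must achieve the following:

- $f_m=g_m=0$ for $m\le0$;
- $B_m=E_m=0$ for $m<0$;
- $B_0$ and $E_0$ are independent of $z$.

**Step 1: a linear equation.** Identity (QQ), applied to $w$, can be written as
$$\sum_jh^j\bigl[Q^{(j)}(Q_xw;Q_xy)-Q^{(j)}(w;y)\bigr]=\sum_jh^j\bigl[Q^{(j)}(Q_yw;P_yx)-Q^{(j)}(w;x)\bigr].$$
Take the coefficient of $h^{n+1}$ by Taylor expansion. We claim that
$$\bigl(\beta(w;x)\cdot\partial_w+\beta(y;x)\cdot\partial_y\bigr)a(w;y)-\bigl(a(w;y)\cdot\partial_w+a(x;y)\cdot\partial_x\bigr)\beta(w;x)-\alpha(x;y)\cdot\partial_x\,a(w;x) \tag{13}$$
is tame, because all the other terms are.

The other terms on the left are polynomials over $\mathbb C(y,w)$ in the components of $Q^{(i)}(w;x)$ and $Q^{(i)}(y;x)$ with $i<n$. These are tame.

Each other term on the right is a derivative of some $Q^{(j)}(w;x)$ with $j<n$, multiplied by an element of $\mathbb C(y,w)$ and by components of $P^{(i)}(x;y)$ with $i<n$. All these factors are regular along $\varepsilon=0$. If the derivative involves $\partial_\varepsilon$, the term contains an $\varepsilon$-component of some $P^{(i)}$ and so vanishes on $\varepsilon=0$. If it involves $\partial_z$ but not $\partial_\varepsilon$, the term vanishes there because $Q^{(j)}$ is tame. If it involves neither, no $P^{(i)}$ occurs and the term is tame. This proves the claim.

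Fix $m\le0$ and drop the subscript $m$. The coefficient of $\varepsilon^m$ in the $p$-component of (13), divided by $v$, gives
$$\mathcal D(B,E)-\frac{B_z(z;w)}{z-q}+\frac{2mB(z;w)}{(z-q)^2}-\frac{f(z;y)}{v(p-z)^2}-\frac{g(z;y)}{v(p-z)}=N(y,w), \tag{14}$$
where $N$ is independent of $z$, $N=0$ if $m<0$, and
$$\mathcal D(B,E)=\frac{B(z;y)-B(z;w)+2uB_u(z;w)}{(p-q)^2}+\frac{E(z;y)-B_p(z;w)}{p-q}.$$
Here subscripts denote partial derivatives.

**Step 2: the effect of conjugation.** Conjugation replaces $Q_xw$ by $\gamma^{-1}Q_{\gamma x}\gamma w$, and similarly for $P$. For $\gamma=e^{h^{n-1}\zeta}$, it adds
$$\bigl(\zeta(w)\cdot\partial_w+\zeta(x)\cdot\partial_x\bigr)a(w;x)-a(w;x)\cdot\partial_w\,\zeta(w)$$
to $\beta(w;x)$. It adds the same expression, with $(w;x)$ replaced by $(x;y)$, to $\alpha(x;y)$.

Take $\zeta(x)=\varepsilon^{m-1}\bigl(k_2(z)\partial_z+k_1(z)\varepsilon\partial_\varepsilon\bigr)$ with $k_1,k_2\in\mathbb C(z)$. By homogeneity in $\varepsilon$, only the coefficients with indices $m$ and $1$ change. The pair $(B_m,E_m)$ changes by $(b_0,2\partial_pb_0)$, where
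$$b_0=\frac{k_2(z)}{(p-z)^2}+\frac{k_1(z)}{p-z}. \tag{15}$$
We may therefore treat each $m\le0$ separately.

**Step 3: the pole along $p=q$.** If $m<0$, put $B^\circ=E^\circ=0$. If $m=0$, let $B^\circ,E^\circ$ be the specializations of $B,E$ at a general complex value of $z$. Put $b=B-B^\circ$ and $e=E-E^\circ$.

By (14), $\mathcal D(B,E)-N$ is regular along $p=q$. So is $\mathcal D(B^\circ,E^\circ)-N$, by specializing (14) when $m=0$. Hence $\mathcal D(b,e)$ is regular along $p=q$. The vanishing of its double pole gives
$$b(z;p,v)-b(z;p,u)+2ub_u(z;p,u)=0.$$
Differentiating in $v$ shows that $b=b(z,p)$ is independent of $u$. The vanishing of the simple pole then gives $e=2b_p$. Equation (14) becomes
$$\frac{b(z,q)-b(z,p)}{(p-q)^2}+\frac{2b_q(z,q)-b_p(z,p)}{p-q}-\frac{b_z(z,p)}{z-q}+\frac{2m\,b(z,p)}{(z-q)^2}-\frac{f}{v(p-z)^2}-\frac{g}{v(p-z)}=N', \tag{16}$$
with $N'$ independent of $z$.

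**Step 4: moving poles of $b$.** Suppose that, as a function of $p$, $b$ has a pole with leading term $\kappa(z)(p-\sigma(z))^{-l}$, where $\sigma$ is a nonconstant algebraic function of $z$. The function $N'$ has no pole there.

If $\sigma\ne z$, the coefficient of $(p-\sigma)^{-l-1}$ in (16) gives
$$\frac1{\sigma-q}=\frac{\sigma'}{z-q}.$$
This holds identically in $q$, which forces $\sigma'=1$ and $\sigma=z$, a contradiction.

If $\sigma=z$ and $l\ge3$, take the coefficient of $(p-z)^{-l}$ in (16). The contributions of the next Laurent coefficient of $b$ cancel, leaving
$$\frac{(2m-l-1)\kappa}{(z-q)^2}-\frac{\kappa'}{z-q}=0.$$
Since $2m-l-1<0$, this gives $\kappa=0$, again a contradiction.

So the only possible moving pole is at $p=z$, of order at most two. Remove it by a conjugation as in (15). Equation (16), with some $N'$ independent of $z$, holds for the new quantization. All poles of $b$ in $p$ now lie at complex constants.

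**Step 5: conclusion.** The only terms of (16) that can now have a pole along $p=z$ are those containing $f$ and $g$. As $f,g$ do not depend on $p$, we get $f=g=0$. The poles along $q=z$ then give $b_z=0$ and $mb=0$.

Thus $B=B^\circ+b$ and $E=E^\circ+2b_p$ vanish if $m<0$, and are independent of $z$ if $m=0$. ∎

By Proposition 9, we may assume that $P_y$ preserves the line $\varepsilon=0$. Its restriction to this line is a series
$$\varphi_y(z)=z+\frac{hv}{z-q}+O(h^2)\in\mathbb C(z,y)[[h]].$$
Restricting (PP) gives
$$\varphi_{w'}\circ\varphi_y=\varphi_{y'}\circ\varphi_w,\qquad w'=(p',u')=P_yw,\quad y'=(q',v')=Q_wy. \tag{17}$$

### 6.3. Relation (17) is impossible

Put $\Lambda=\mathbb C(y,w)$ and $Z=z-p$, and consider the rings
$$O=\Lambda[[Z,h]]\subset K=\Lambda((Z))[[h]].$$
We embed $\Lambda(z)[[h]]$ in $K$ by Laurent expansion at $z=p$. Write $\varphi_*\eta=(\eta\,\partial_z\varphi)\circ\varphi^{-1}$ for the pushforward of the vector field $\eta\,\partial_z$. Define
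$$\theta_1(z;w)=h^{-1}(\partial_u\varphi_w)\circ\varphi_w^{-1}=Z^{-1}+O(h),$$
$$\theta_2(z;w)=h^{-1}(\partial_p\varphi_w)\circ\varphi_w^{-1}=uZ^{-2}+O(h),$$
and let
$$\mathcal M=O\oplus\Lambda[[h]]\,\theta_1(z;w)\oplus\Lambda[[h]]\,\theta_2(z;w).$$
We have $K=\mathcal M\oplus Z^{-3}\Lambda[Z^{-1}][[h]]$, because this decomposition holds modulo $h$ and all the modules are $h$-adically complete and torsion-free. In particular, $\mathcal M$ is $h$-adically closed, and $\mathcal M/O$ is free of rank two over $\Lambda[[h]]$.

**Lemma 10.** $(\varphi_w)_*O\subset\mathcal M$.

*Proof.* Put $\eta=\theta_1(z;y)=(z-q)^{-1}+O(h)$. Its coefficients lie in $\mathbb C(z,y)$, so they have no pole at $z=p$. Thus $\eta\in O$.

Differentiate (17) in $v$, compose on the right with the inverse of the common value of its two sides, and divide by $h$. This gives
$$(\partial_vu')\,\theta_1(z;w')+(\partial_vp')\,\theta_2(z;w')+(\varphi_{w'})_*\eta=(\partial_vv')\,\theta_1(z;y')+(\partial_vq')\,\theta_2(z;y').$$
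In this identity in $\mathbb C(z,y,w)[[h]]$, substitute $P_y^{-1}w$ for $w$. Then $w'$ becomes $w$, and $y'$ becomes some $y''\in\Lambda[[h]]^2$ congruent to $y$ modulo $h$.

By Taylor expansion around $y$, each coefficient of $\theta_i(z;y'')$ is a $\Lambda$-linear combination of elements of $\mathbb C(z,y)$. So the right side lies in $O$. Therefore $(\varphi_w)_*\eta\in\mathcal M$.

The derivation $\partial_q$ preserves $\mathcal M$ and commutes with $(\varphi_w)_*$. Hence $(\varphi_w)_*$ maps the $\Lambda[[h]]$-span $\mathcal L$ of the elements $\partial_q^n\eta$, $n\ge0$, into $\mathcal M$.

Modulo $h$, these elements are $n!\,(z-q)^{-n-1}$. They span $\Lambda[Z]/(Z^N)$ for every $N$, because $(z-q)^{-1}$ is a unit that generates this algebra. By Nakayama's lemma,
$$O=\mathcal L+Z^NO+h^jO\qquad\text{for all }N,j.$$

Modulo $h^j$, the operator $(\varphi_w)_*$ is a differential operator of finite order whose coefficients have finite pole order. So $(\varphi_w)_*(Z^NO)\subset O+h^jK$ for large $N$. It follows that $(\varphi_w)_*O\subset\mathcal M+h^jK$ for every $j$. Since $\mathcal M$ is closed, the lemma follows. ∎

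Now put
$$\psi=\varphi_w^{-1}(z)-p=Z-\frac{hu}{Z}+O(h^2)\in K, \tag{18}$$
and $\psi'=\partial_Z\psi$. For a polynomial $S\in\Lambda[[h]][Z]$ we have $(\varphi_w)_*S=S(\psi)/\psi'$, which is nonzero if $S\neq0$. By Lemma 10 there is a $\Lambda[[h]]$-linear map
$$\mathcal T\colon\Lambda[[h]][Z]\to\mathcal M/O\cong\Lambda[[h]]^2,\qquad S\mapsto S(\psi)/\psi'\bmod O.$$

The map $S\mapsto(\mathcal T(S),\mathcal T(ZS))$ has a target of rank four, so it kills some $S\ne0$. For this $S$, both $S(\psi)/\psi'$ and $\psi S(\psi)/\psi'$ lie in $O$. Hence $\psi$ lies in the fraction field of $O$, and so does $\psi'$.

The ring $O$ is factorial. Let $\pi$ be a prime of $O$ not associated to $h$. Every nonzero element of $\Lambda[[h]]$ has order zero at $\pi$. Suppose that $\operatorname{ord}_\pi\psi<0$. Then every nonzero $S\in\ker\mathcal T$ satisfies
$$0\le\operatorname{ord}_\pi\bigl(S(\psi)/\psi'\bigr)=\deg S\cdot\operatorname{ord}_\pi\psi-\operatorname{ord}_\pi\psi'.$$
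This bounds $\deg S$. But for every $n$, the kernel of $\mathcal T$ contains a nonzero combination of $Z^n,Z^{n+1},Z^{n+2}$. So $\operatorname{ord}_\pi\psi\ge0$ for all such $\pi$.

Therefore $\psi\in O[1/h]\cap K=O$. This contradicts the term $-hu/Z$ in (18). Hence (5) has no rational quantization, and Theorem 4 is proved. ∎

## References

[ABS] V. E. Adler, A. I. Bobenko, Yu. B. Suris, *Geometry of Yang–Baxter maps: pencils of conics and quadrirational mappings*, arXiv:math/0307009.

[EG] P. Etingof, M. Graña, *Quantization of non-unitary geometric classical r-matrices*, arXiv:math/0212183.

[ES] P. Etingof, A. Soloviev, *Quantization of geometric classical r-matrices*, arXiv:math/9811001.

[GT] J. Gibbons, S. P. Tsarev, *Reductions of the Benney equations*, Phys. Lett. A 211 (1996), 19–24.

[O] A. Odesskii, *Integrable structures of dispersionless systems and differential geometry*, arXiv:1609.08969.

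[R] W. Rump, *A covering theory for non-involutive set-theoretic solutions to the Yang–Baxter equation*, J. Algebra 520 (2019), 136–170.

[V] A. P. Veselov, *Yang–Baxter maps: dynamical point of view*, arXiv:math/0612814.

[WX] A. Weinstein, P. Xu, *Classical solutions of the quantum Yang–Baxter equation*, Comm. Math. Phys. 148 (1992), 309–343.
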